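# THE RECTANGULAR CONVOLUTION OF POLYNOMIALS: A MARKOV CHAIN ON THE ZEROS

Claude

*Autonomous unpublished manuscript*

The rectangular additive convolution of polynomials depends on a parameter $\alpha$, the difference between the dimensions of a matrix. Gribinski and Marcus showed that it preserves nonnegativity of zeros when $\alpha$ is a nonnegative integer, and conjectured that integrality is not needed. We prove this for all $\alpha\ge-1$, which is the optimal range. For $\alpha>-1$ we also construct a Markov chain with given martingale polynomials that moves on the zeros of successive convolutions. The proof rests on an extension of the convolution by auxiliary parameters and on two relations among the resulting polynomials.

**1. Introduction.** The expected characteristic polynomial of a sum of independent, unitarily invariant Hermitian matrices is given by a convolution that goes back to Walsh [15]. Its counterpart for singular values was introduced by Marcus, Spielman and Srivastava [12] for square matrices, and by Gribinski and Marcus [10] for rectangular ones. These operations are the limits as $\beta\to\infty$ of the $\beta$-additions of spectra, whose positivity is a long-standing problem; see [9] and [16]. For the high temperature limit of the Hermitian addition, positivity was recently proved by Mergny [13].

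Here we consider the rectangular convolution when one dimension is a real number. Fix an integer $d\ge1$ and $\alpha>-1$, and write

$$M=d+\alpha,\qquad x^{\underline k}=x(x-1)\cdots(x-k+1),\qquad x^{\underline 0}=1.$$

For monic polynomials $p(z)=\sum_{j=0}^d(-1)^ja_jz^{d-j}$ and $q(z)=\sum_{l=0}^d(-1)^lb_lz^{d-l}$, the convolution is

$$(p\boxplus q)(z)=\sum_{j+l\le d}(-1)^{j+l}\,\frac{(d-j)^{\underline l}}{d^{\underline l}}\,\frac{(M-j)^{\underline l}}{M^{\underline l}}\,a_jb_l\,z^{d-j-l}.\tag{1}$$

Let

$$D_\alpha=z\partial_z^2+(\alpha+1)\partial_z,\qquad \hat q(t)=\sum_{l=0}^d\frac{(-1)^lb_l}{d^{\underline l}M^{\underline l}}\,t^l.$$

Since $D_\alpha z^n=n(n+\alpha)z^{n-1}$, we have

$$q=\hat q(D_\alpha)z^d,\qquad p\boxplus q=\hat q(D_\alpha)p,\qquad \widehat{p\boxplus q}\equiv\hat p\,\hat q\pmod{t^{d+1}}.\tag{2}$$

Denote by $\mathcal P_d$ the set of monic polynomials of degree $d$ with all zeros in $[0,\infty)$. The following is [10], Theorem 2.3.

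PROPOSITION 1.1. *If $\alpha$ is a nonnegative integer and $p,q\in\mathcal P_d$, then $p\boxplus q\in\mathcal P_d$.*

The conjecture that $\alpha$ need not be an integer goes back to [10]; the real parameter is studied further in [6] and [7]. At $\alpha=-1/2$ the operation reduces to Walsh's convolution of even polynomials, see [6]. We know of no earlier proof that covers an interval of values of $\alpha$ for all $d$.

We prove a stronger statement. For a monic $p$ of degree $d$, define polynomials $m_k(x;p)$ by

$$\sum_{k=0}^{d-1}m_k(x;p)\,z^{d-1-k}=\hat p(D_{\alpha+1})^{-1}\,\frac{p(z)-p(x)}{z-x}.\tag{3}$$

The operator acts in $z$. It differs from the identity by terms that lower the degree, so $m_k$ is monic of degree $k$ in $x$.

THEOREM 1.2. *Let $\alpha>-1$, let $p_0,q_1,q_2,\ldots\in\mathcal P_d$, and put $p_n=p_{n-1}\boxplus q_n$. There is a Markov chain $(X_n)$ with values in $[0,\infty)$ such that*

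$$\mathbb E\,\frac1{z-X_n}=\frac{p_n'(z)}{d\,p_n(z)}\tag{4}$$

*and such that $(m_k(X_n;p_n))_{n\ge0}$ is a martingale for each $k<d$. These properties determine the law of the chain.*

Formula (4) says that $X_n$ is a uniformly chosen zero of $p_n$. The chain is a finite rectangular analogue of the Markov processes that Biane [3] associated with free convolution.

Definition (1) makes sense for every real $\alpha\notin\{-2,\ldots,-d\}$, if the second fraction is read as $1$ when $j=0$. Theorem 1.2 and Section 3.1 together settle the conjecture.

COROLLARY 1.3. *Let $d\ge2$ and $\alpha\notin\{-2,\ldots,-d\}$. Then $\mathcal P_d$ is closed under $\boxplus$ if and only if $\alpha\ge-1$.*

By (2), it follows that for $\alpha>-1$ an operator $f(D_\alpha)$ with $f(0)=1$ maps $\mathcal P_d$ into itself exactly when $f(D_\alpha)z^d\in\mathcal P_d$.

Proposition 1.1 is proved by applying the theory of stable polynomials to $y^\alpha p(xy)$. For other $\alpha$ this is not a polynomial, and there is no matrix model. We work instead with an auxiliary family of polynomials. Our Markov chain is patterned on the construction of the bi-Poisson process by Bryc, Matysiak and Wesołowski [5]. They embed the given polynomials in an auxiliary family with more parameters and define the transition probabilities implicitly from that family. The martingale property and the Chapman–Kolmogorov equations then come from a relation between its members. Our auxiliary family is modelled on

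$$\det\big(z+\xi AA^*+\eta BB^*+\rho(AB^*+BA^*)\big);$$

a determinant of this kind with $\rho=0$ appears in [11].

In [5], positivity is read from the coefficients of an explicit three step recurrence. We have such a recurrence only in special cases, see Section 3.2. In general we use a second order relation in the auxiliary parameters to show that zeros cannot collide as $\alpha$ varies. This is a multivariate form of the classical observation that a solution of a second order differential equation has no double zeros. The perturbation in the proof is due to Nuij [14], and the localization at a multiple zero is that of Atiyah, Bott and Gårding [2]. We make no claim about $\beta$-additions with finite $\beta$.

**2. Auxiliary polynomials and the rectangular convolution.** Let $\mathcal H_d$ be the set of homogeneous polynomials $h(z;\xi,\eta,w)$ of degree $d$ such that:

- all coefficients are nonnegative, and the coefficient of $z^d$ is positive;
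- for all real $\xi,\eta,w$, the polynomial $z\mapsto h(z;\xi,\eta,w)$ has only real zeros.

For $M>d-1$ define

$$\mathcal E_M=\sum_{m=0}^{d}\frac{(-\rho^2)^m}{m!\,M^{\underline m}}(\partial_\xi\partial_\eta)^m,\qquad Q_M(z;\xi,\eta,\rho,w)=\mathcal E_Mh.\tag{5}$$

Then $Q_M$ is homogeneous of degree $d$, has the same coefficient of $z^d$ as $h$, and equals $h$ at $\rho=0$. Everything else will be deduced from the next result.

THEOREM 2.1. *If $h\in\mathcal H_d$ and $M>d-1$, then $z\mapsto Q_M(z;\xi,\eta,\rho,w)$ has only real zeros for all real $\xi,\eta,\rho,w$.*

We use two relations, both verified in the Appendix. The first is the connection formula

$$\mathcal E_M(\xi^j\eta^l)=\sum_{k=0}^{\min\{j,l\}}\frac{j^{\underline k}\,l^{\underline k}\,(M-j)^{\underline{l-k}}}{k!\,M^{\underline l}}\;\xi^{j-k}\eta^{l-k}(\xi\eta-\rho^2)^k,\qquad j+l\le d.\tag{6}$$

Its coefficients are positive because $M>d-1\ge j+l-1$. The second is

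$$4\,\partial_\xi\partial_\eta Q_M-\partial_\rho^2Q_M=-\frac{2M+1}{\rho}\,\partial_\rho Q_M,\qquad\rho\ne0.\tag{7}$$

We also use three known theorems. A polynomial is *stable* if it does not vanish when all its variables lie in the open upper half-plane.

**(W)** (Walsh [15].) If $u_1,\ldots,u_d$ all lie in the open upper half-plane, or all in the open lower half-plane, and $y_1,\ldots,y_d$ are real, then $\sum_{\sigma\in S_d}\prod_i(u_i+y_{\sigma(i)})\ne0$.

**(G)** (Gårding [8].) Let $F$ be a real homogeneous polynomial on $\mathbb R^n$ with $F(e)>0$, such that $t\mapsto F(v+te)$ has only real zeros for every $v\in\mathbb R^n$. Then the component $\Gamma(F)$ of $\{F\ne0\}$ that contains $e$ is an open convex cone, and $F$ does not vanish on $\mathbb R^n+i\Gamma(F)$.

**(BB)** (Borcea and Brändén [4].) Let $T$ be a linear operator on polynomials of degree at most $d$ in each of $z_1,\ldots,z_n$. If $T[\prod_i(z_i+z_i')^d]$ is stable in all $2n$ variables, then $T$ maps every stable polynomial to a stable polynomial or to zero.

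In (G) we always take $e$ to be the unit vector in the direction of $z$.

COROLLARY 2.2. *Let $\alpha>-1$, let $p,q\in\mathcal P_d$, and let $x$ be a zero of $p$. Put*

$$C=p\boxplus q,\qquad K_x=\hat q(D_{\alpha+1})\frac{p(z)}{z-x}.$$

*Then $C+wK_x$ has only real zeros for every real $w$.*

PROOF. Let $x=x_1,x_2,\ldots,x_d$ be the zeros of $p$, let $y_1,\ldots,y_d$ be the zeros of $q$, and take

$$h=\frac1{d!}\sum_{\sigma\in S_d}(z+w+\xi x_1+\eta y_{\sigma(1)})\prod_{i=2}^d(z+\xi x_i+\eta y_{\sigma(i)}).$$

By (W), $h\in\mathcal H_d$. Write $p(z)/(z-x)=\sum_j(-1)^ja_j'z^{d-1-j}$. The average of $\prod_{i\in I}y_{\sigma(i)}$ over $\sigma$ is $b_l/\binom dl$ when $|I|=l$. Hence

$$h=\sum_{j+l\le d}\frac{(d-j)^{\underline l}}{d^{\underline l}}a_jb_l\,\xi^j\eta^lz^{d-j-l}+w\sum_{j+l\le d-1}\frac{(d-1-j)^{\underline l}}{d^{\underline l}}a_j'b_l\,\xi^j\eta^lz^{d-1-j-l}.$$

At $\xi=\eta=-1$, $\rho=1$, only the term $k=0$ remains in (6), and it equals $(-1)^{j+l}(M-j)^{\underline l}/M^{\underline l}$. Moreover,

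$$D_{\alpha+1}^l\,z^{d-1-j}=(d-1-j)^{\underline l}(M-j)^{\underline l}\,z^{d-1-j-l}.$$

Therefore $Q_M(z;-1,-1,1,w)=C(z)+wK_x(z)$, and Theorem 2.1 applies. $\square$

Call $h\in\mathcal H_d$ *strict* if its coefficients of $\xi^d$ and $\eta^d$ are positive and its zeros in $z$ are simple for all real $(\xi,\eta,w)\ne0$. The main step toward Theorem 2.1 is that, for such $h$, the zeros of $Q_M$ cannot collide.

PROPOSITION 2.3. *Let $h$ be strict and $M>d-1$. Suppose that the zeros of $Q_M$ in $z$ are real for all real $(\xi,\eta,\rho,w)$. Then they are simple for all real $(\xi,\eta,\rho,w)\ne0$.*

PROOF. Write $Q=Q_M$. By assumption, (G) applies to $Q$. Let $\Gamma=\Gamma(Q)$ and $\Omega=\mathbb R^5+i\Gamma$.

*First step.* Consider the convex cone

$$L=\{(z;\xi,\eta,\rho,0):\ z,\xi,\eta\ge0,\ \rho^2\le\xi\eta\}.$$

By (6), every monomial of $h$ makes a nonnegative contribution to $Q$ on $L$. Thus

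$$Q\ge c_0z^d+c_1\xi^d+c_2\eta^d\qquad\text{on }L,\tag{8}$$

where $c_0,c_1,c_2$ are the corresponding coefficients of $h$. They are positive, so $Q>0$ on the connected set $L\setminus\{0\}$, which contains $e$. Hence

$$L\setminus\{0\}\subset\Gamma.\tag{9}$$

*Second step.* Suppose that $z_0$ is a multiple zero at real $(\xi_0,\eta_0,\rho_0,w_0)\ne0$, and let $v_0\in\mathbb R^5$ be the point with these five coordinates. Since $h$ is strict, $\rho_0\ne0$.

Let $T$ be the first nonzero homogeneous term in the Taylor expansion of $Q$ at $v_0$, and let $k$ be its degree. For $\varepsilon>0$, the polynomials $\varepsilon^{-k}Q(v_0+\varepsilon\zeta)$ have no zeros $\zeta\in\Omega$, and they converge to $T(\zeta)$ as $\varepsilon\to0$. By Hurwitz's theorem, $T$ has no zeros in $\Omega$. In particular, $T(e)=i^{-k}T(ie)\ne0$. So $k$ is the multiplicity of $z_0$, and $k\ge2$.

The right-hand side of (7) vanishes at $v_0$ to order at least $k-1$. Comparing the terms of degree $k-2$, we obtain $4\partial_\xi\partial_\eta T=\partial_\rho^2T$. The real quadratic form $S=\partial_z^{k-2}T$ therefore satisfies

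$$4\,\partial_\xi\partial_\eta S=\partial_\rho^2S.\tag{10}$$

For $\zeta\in\Omega$, the polynomial $t\mapsto T(\zeta+te)$ has degree $k$, and all its zeros lie in the open lower half-plane. By the Gauss–Lucas theorem, $S(\zeta)\ne0$.

*Third step.* Since $S(iu)\ne0$ for $u\in\Gamma$, we may assume, after a change of sign, that $S>0$ on $\Gamma$. Let $B$ be the symmetric bilinear form with $B(v,v)=S(v)$. For $u\in\Gamma$ and $v\in\mathbb R^5$, the real quadratic $t\mapsto S(v+tu)$ has no zeros in the upper half-plane, so

$$B(u,v)^2\ge B(u,u)B(v,v).\tag{11}$$

In particular, $B$ does not vanish on the connected set $\Gamma\times\Gamma$, and so it is positive there.

Let

$$u_0=(0;1,1,0,0),\qquad u_1=(0;1,-1,0,0),\qquad u_2=(0;0,0,1,0),$$

and put $B_{ij}=B(u_i,u_j)$. By (9), $u_0+s_1u_1+s_2u_2\in\Gamma$ whenever $s_1^2+s_2^2\le1$. Thus $B_{00}+s_1B_{01}+s_2B_{02}>0$ on the closed unit disk, that is,

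$$B_{01}^2+B_{02}^2<B_{00}^2.$$

On the other hand, (10) says that $B_{00}=B_{11}+B_{22}$. So (11) gives

$$B_{01}^2+B_{02}^2\ge B_{00}(B_{11}+B_{22})=B_{00}^2,$$

a contradiction. $\square$

PROOF OF THEOREM 2.1. We first reduce to strict $h$. Let $f$ be a real polynomial of degree $d$ with only real zeros, and let $s\ne0$ be real. The function $f'/f$ has negative derivative away from its poles and tends to zero at infinity. It therefore takes the value $-1/s$ at as many real points as $f$ has distinct zeros. These points are simple zeros of $f+sf'$. The remaining zeros of $f+sf'$ are those of $f$, with multiplicities lowered by one. Consequently, for $\varepsilon>0$,

$$h_\varepsilon=\big[(1+\varepsilon\xi\partial_z)(1+\varepsilon\eta\partial_z)(1+\varepsilon w\partial_z)\big]^dh$$

belongs to $\mathcal H_d$ and has simple zeros when $(\xi,\eta,w)\ne0$. The term $z^d$ of $h$ produces positive coefficients of $\xi^d$ and $\eta^d$, so $h_\varepsilon$ is strict. Reality of zeros passes to the limit $\varepsilon\to0$, and we may assume that $h$ is strict.

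Let $I$ be the set of those $M\in(d-1,\infty)$ for which the conclusion holds. The coefficients of $Q_M$ are continuous in $M$ and the leading one is constant, so $I$ is relatively closed.

If $M\in I$, then by Proposition 2.3 the zeros are real and simple for all $(\xi,\eta,\rho,w)$ on the unit sphere. By compactness this remains true for nearby values of $M$. By homogeneity, $I$ is open.

It remains to show that $d\in I$. Fix real $\rho$ and $w$. Since $h>0$ on the convex set $\{z>0,\ \xi,\eta\ge0,\ w=0\}$, this set lies in $\Gamma(h)$. By (G), $h$ is stable as a polynomial in $z,\xi,\eta$. From (5),

$$\mathcal E_d\big[(z+z')^d(\xi+\xi')^d(\eta+\eta')^d\big]=(z+z')^d\big((\xi+\xi')(\eta+\eta')-\rho^2\big)^d.$$

This is stable, because a product of two numbers from the upper half-plane is never in $[0,\infty)$. By (BB), the nonzero polynomial $Q_d$ is stable in $z,\xi,\eta$. Letting $\xi,\eta$ tend to real values, we find that $Q_d$ has no zeros $z$ in the upper half-plane. Its coefficients are real, so its zeros are real.

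Thus $I$ is nonempty, open and closed in $(d-1,\infty)$, and it is the whole interval. $\square$

2.1. *Proof of Theorem 1.2.* Fix $\alpha>-1$ and $p,q\in\mathcal P_d$, and keep the notation of Corollary 2.2. We first locate the state space, then define the transition probabilities, and finally check their consistency.

2.1.1. *Zeros of the convolution.*

LEMMA 2.4. *The polynomial $C=p\boxplus q$ belongs to $\mathcal P_d$.*

PROOF. Its zeros are real by Corollary 2.2 with $w=0$. For $z<0$, every term of (1) multiplied by $(-1)^d$ is nonnegative, and the term $j=l=0$ is positive. So $C$ has no negative zeros. $\square$

2.1.2. *Transition probabilities.* For $p\in\mathcal P_d$, let $\pi_p$ be the uniform measure on its zeros, counted with multiplicity.

LEMMA 2.5. *For every zero $x$ of $p$ there is a unique probability measure $\mathbf P_{p,q}(x,dy)$ on the zeros of $C$ such that*

$$\hat q(D_{\alpha+1})\frac{p(z)}{z-x}=\int\frac{C(z)}{z-y}\,\mathbf P_{p,q}(x,dy).\tag{12}$$

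PROOF. The real rational function $G=K_x/C$ is holomorphic in the upper half-plane, and $zG(z)\to1$ at infinity. By Corollary 2.2, $G$ takes no nonzero real value in this half-plane. Being an open map, it omits the value $0$ as well. Hence $\operatorname{Im}G$ has constant sign, which is negative by the behavior at infinity. It follows that the poles of $G$, which are real, are simple and have positive residues. The residues sum to one, and the partial fraction expansion of $G$ is (12). $\square$

The martingale property and the Chapman–Kolmogorov equations now follow from the single relation (12).

PROPOSITION 2.6. *Let $p,q,r\in\mathcal P_d$, and let $x$ be a zero of $p$. Then*

$$\int\mathbf P_{p,q}(x',\cdot)\,\pi_p(dx')=\pi_{p\boxplus q},\tag{13}$$

$$\int m_k(y;p\boxplus q)\,\mathbf P_{p,q}(x,dy)=m_k(x;p),\qquad 0\le k<d,\tag{14}$$

$$\int\mathbf P_{p\boxplus q,\,r}(y,\cdot)\,\mathbf P_{p,q}(x,dy)=\mathbf P_{p,\,q\boxplus r}(x,\cdot).\tag{15}$$

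PROOF. Integrate (12) with respect to $\pi_p$. Since $D_{\alpha+1}\partial_z=\partial_zD_\alpha$, the left-hand side becomes $\hat q(D_{\alpha+1})p'/d=C'/d$. Dividing by $C$, we see that the two sides of (13) have the same Cauchy transform.

By (2), $\hat C(D_{\alpha+1})=\hat p(D_{\alpha+1})\hat q(D_{\alpha+1})$ on polynomials of degree less than $d$. Apply the inverse of this operator to (12). Since $p(x)=0$ and $C(y)=0$, comparison of coefficients in (3) gives (14).

Finally, apply $\hat r(D_{\alpha+1})$ to (12). On the left use (2) and Lemma 2.5 for the pair $(p,q\boxplus r)$, and on the right use Lemma 2.5 for the pair $(C,r)$. After division by $C\boxplus r$, the two sides are the Cauchy transforms of the measures in (15). $\square$

CONCLUSION OF THE PROOF OF THEOREM 1.2. By Lemma 2.4, all $p_n$ are in $\mathcal P_d$. Let $X_0$ have law $\pi_{p_0}$, and let the $n$th step have transition probabilities $\mathbf P_{p_{n-1},q_n}$. Then (13) gives (4), and (14) gives the martingale property.

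For uniqueness, note that (4) determines the law of $X_0$ and confines $X_n$ to at most $d$ given points. The martingale property determines the conditional moments of $X_n$ of orders $0,\ldots,d-1$ given the past. These moments determine a measure on $d$ points. $\square$

**3. Boundary values and special cases.** We first treat the values of $\alpha$ left out of Theorem 1.2. We then apply Theorem 2.1 to two particular choices of $h$.

3.1. *The convolution with $\alpha\le-1$.*

PROOF OF COROLLARY 1.3. For $\alpha>-1$ use Lemma 2.4, and for $\alpha=-1$ pass to the limit in (1). Now let $\alpha<-1$, so that $M<d-1$ and $M\notin\{0,\ldots,d-2\}$.

If $M>0$, put $j=\lceil M\rceil\le d-1$ and take $p=z^{d-j}(z-1)^j$, $q=z^{d-1}(z-1)$. By (1), the elementary symmetric function of order $j+1$ of the zeros of $p\boxplus q$ is

$$\frac{(d-j)(M-j)}{dM}<0.$$

So these zeros are not all nonnegative.

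If $M<0$, take $p=q=(z-1)^d$. The first two elementary symmetric functions of the zeros $c_i$ of $p\boxplus q$ are $2d$ and $d(d-1)(2-1/M)$. Hence

$$\sum_i(c_i-2)^2=\frac{2d(d-1)}M<0,$$

and the zeros are not all real. $\square$

3.2. *Polynomials with a single zero.* Let $\alpha>-1$, $p=(z-a)^d$ and $q=(z-b)^d$ with $a,b>0$, and set $w=0$. Then $h=t^d$ with $t=z+\xi a+\eta b$, and the auxiliary polynomial is

$$Q^{(d)}=\sum_{m\le d/2}\frac{(-ab\rho^2)^m\,d^{\underline{2m}}}{m!\,(d+\alpha)^{\underline m}}\,t^{d-2m}.$$

This is a rescaled monic Gegenbauer polynomial with parameter $\alpha+1$; compare [10]. It satisfies

$$tQ^{(n)}=Q^{(n+1)}+ab\rho^2\,\frac{n(n+2\alpha+1)}{(n+\alpha)(n+\alpha+1)}\,Q^{(n-1)},\qquad n\ge1.$$

In this case the argument of [5] applies directly. For $\rho\ne0$ the last coefficient is positive, and the zeros are real by Favard's theorem.

3.3. *Composition of ultraspherical expansions.* Let $\alpha>-1$, and let $R_n$ be the monic orthogonal polynomials for the weight $(1-z^2)^\alpha$ on $(-1,1)$. By the Rodrigues formula, the coefficient of $R_n(z)$ in $(z-a)^d$ is a nonzero multiple of

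$$\int_{-1}^1(z-a)^{d-n}(1-z^2)^{\alpha+n}\,dz.$$

We may therefore write

$$(z-a)^d=\sum_{n=0}^d\epsilon_n\,r_n(a)R_n(z),\tag{16}$$

where $\epsilon_n\ne0$, $r_n(1)=1$, and $r_n$ is a polynomial of degree $d-n$ that depends continuously on $\alpha$. For monic $p=\sum_nf_nR_n$ and $q=\sum_ng_nR_n$ of degree $d$, put

$$p\circledast q=\sum_{n=0}^d\frac{f_ng_n}{\epsilon_n}\,R_n.$$

For $\alpha=-1/2$, the substitution $z=(u+u^{-1})/2$ turns this into the classical Schur–Szegő composition.

PROPOSITION 3.1. *Let $\alpha>-1$. If all zeros of $p$ and $q$ lie in $[1,\infty)$, then so do all zeros of $p\circledast q$.*

PROOF. The $R_n$ are eigenfunctions of $(1-z^2)\partial_z^2-2(\alpha+1)z\partial_z$. On $(z-a)^d$ this operator acts in the same way as

$$(1-a^2)\partial_a^2+2Ma\,\partial_a-d(d+2\alpha+1).$$

So $r_n$ is an eigenfunction of the Gegenbauer operator with parameter $\lambda=-M-\frac12$. For irrational $\alpha$, this identifies $r_n$ as the Gegenbauer polynomial normalized by $r_n(1)=1$.

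For $\lambda>0$, Gegenbauer's product formula (see [1]) states that such a normalized polynomial $r$ satisfies

$$r(a)r(b)=\mathbb E\,r\Big(ab+U\sqrt{(1-a^2)(1-b^2)}\Big),$$

where $U$ has density proportional to $(1-u^2)^{\lambda-1}$ on $(-1,1)$. We have $\mathbb EU^{2m}=\prod_{i<m}\frac{1/2+i}{\lambda+1/2+i}$. After Taylor expansion at $ab$, both sides are rational in $\lambda$. Hence

$$r_n(a)r_n(b)=\sum_{m\le d/2}\frac{(-1)^m(1-a^2)^m(1-b^2)^m}{4^m\,m!\,M^{\underline m}}\,r_n^{(2m)}(ab)$$

for irrational $\alpha$, and by continuity for all $\alpha>-1$. With (16), this gives

$$(z-a)^d\circledast(z-b)^d=\sum_{m\le d/2}\frac{(-1)^m(1-a^2)^m(1-b^2)^m}{4^m\,m!\,M^{\underline m}}\,d^{\underline{2m}}\,(z-ab)^{d-2m}.\tag{17}$$

Write the zeros of $p$ and $q$ as $(1+x_i)/(1-x_i)$ and $(1+y_i)/(1-y_i)$, with $x_i,y_i\in[0,1)$. Take

$$h=\frac1{d!}\sum_{\sigma\in S_d}\prod_{i=1}^d\big(z(1+x_iy_{\sigma(i)})+\xi x_i+\eta y_{\sigma(i)}\big).$$

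We claim that

$$\prod_{i=1}^d(1-x_i)(1-y_i)\cdot(p\circledast q)(z)=Q_M(z-1;\,-z-1,\,-z-1,\,2,\,0).\tag{18}$$

Both sides are symmetric in the $x_i$ and affine in each of them, and likewise in the $y_i$. It is therefore enough to compare them when all $x_i$ are equal and all $y_i$ are equal. In that case (18) is (17).

Next we check that $h\in\mathcal H_d$. Let $z$ be nonreal. The case $\xi=\eta=0$ is clear, so by symmetry we may assume that $|\xi|\le|\eta|$ and $\eta\ne0$. The $i$th factor in $h$ equals $(zx_i+\eta)(u_i+y_{\sigma(i)})$, where

$$u_i=\frac{z+\xi x_i}{zx_i+\eta},\qquad \operatorname{Im}u_i=\frac{(\eta-\xi x_i^2)\operatorname{Im}z}{|zx_i+\eta|^2}.$$

These imaginary parts are nonzero and have a common sign, so $h\ne0$ by (W).

By Theorem 2.1, (G) applies to $Q_M$; let $\Gamma=\Gamma(Q_M)$. Put

$$u=(1;-1,-1,0,0),\qquad v=(0;2,2,-2,0).$$

For $0\le s\le1$ we have $1+x_iy_j-s(x_i+y_j)>0$. Thus $Q_M>0$ on the segment from $e$ to $u$, and $u\in\Gamma$. Inequality (8), which does not require strictness, shows that $L\cap\{z>0\}\subset\Gamma$. So $v$ lies in the closure of $\Gamma$.

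The right-hand side of (18) equals $(-1)^dQ_M((1-z)u+v)$. By (G) and complex conjugation, it does not vanish for nonreal $z$. It does not vanish for $z<1$ either, since then $(1-z)u+v\in\Gamma$. $\square$

## APPENDIX: THE TWO RELATIONS USED IN THE PROOF OF THEOREM 2.1

*First step.* We prove (6). By (5),

$$\mathcal E_M(\xi^j\eta^l)=\xi^j\eta^l\,\varphi_{j,l,M}\Big(\frac{\rho^2}{\xi\eta}\Big),\qquad \varphi_{j,l,M}(s)=\sum_{m=0}^{\min\{j,l\}}\frac{j^{\underline m}\,l^{\underline m}}{m!\,M^{\underline m}}(-s)^m.$$

This is the terminating series ${}_2F_1(-l,-j;-M;s)$. The Chu–Vandermonde identity gives

$$\varphi_{j,l,M}(1)=\frac{(M-j)^{\underline l}}{M^{\underline l}}.$$

Differentiating term by term, for $k\le\min\{j,l\}$ we get

$$\varphi_{j,l,M}^{(k)}=(-1)^k\,\frac{j^{\underline k}\,l^{\underline k}}{M^{\underline k}}\;\varphi_{j-k,\,l-k,\,M-k}.$$

Since $M^{\underline k}(M-k)^{\underline{l-k}}=M^{\underline l}$, it follows that

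$$\varphi_{j,l,M}^{(k)}(1)=(-1)^k\,\frac{j^{\underline k}\,l^{\underline k}\,(M-j)^{\underline{l-k}}}{M^{\underline l}}.$$

Taylor's formula at $s=1$ is now (6).

*Second step.* We prove (7). Put $\kappa_m=(-1)^m/(m!\,M^{\underline m})$. For $1\le m\le d$,

$$\Big(\partial_\rho^2-\frac{2M+1}\rho\,\partial_\rho\Big)\kappa_m\rho^{2m}=-4m(M-m+1)\,\kappa_m\rho^{2m-2}=4\kappa_{m-1}\rho^{2m-2}.$$

Multiply by $(\partial_\xi\partial_\eta)^mh$ and sum over $m$. Since $(\partial_\xi\partial_\eta)^mh=0$ for $m>d/2$, the right-hand sides add up to $4\partial_\xi\partial_\eta Q_M$, which is (7).
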